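# Optimal sample complexity for simultaneous tomography of quantum states and readout noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many shots are needed to learn an unknown $n$-qubit state together with an unknown, arbitrarily correlated readout noise matrix, up to their gauge freedom. Let $d=2^n$, and let $\gamma$ be a gauge-invariant signal strength. We show that the noise matrix can be learned to relative error $\epsilon$ with $O\big(\gamma^{-1}[d^{3/2}(\sqrt{\log d}+1/\epsilon)+d/\epsilon^2]\big)$ shots. Every term is necessary in the worst case, including the factor $\sqrt{\log d}$. The algorithm is adaptive, and it can finish long before the state could be learned. Nonadaptive protocols need $\Theta(d^2/(\gamma\epsilon^2))$ shots. For every noise matrix, learning a general state up to gauge has the same order of cost as when the noise is known. Finally, we show that a rank bound fixes the gauge and leads to low-rank tomography without a calibrated detector.

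## 1 Introduction

Reconstructing a quantum state normally requires a calibrated detector, and calibrating a detector normally requires known states. State preparation and measurement (SPAM) errors undermine both requirements. When gates are much more accurate than preparation and readout, one can instead trust the gates and infer the state and the detector from the same data [2–4].

Jayakumar, Chessa, Coffrin, Lokhov, Vuffray and Misra [1] solved this *simultaneous tomography* problem for arbitrary stochastic readout noise. They proved that the data determine the state and the noise up to one gauge parameter. Their sample bounds carry a factor $8^n$, even when only the noise is wanted, and they give no lower bound for the joint problem. Xiao et al. [5] later extracted the state and detector by a rank-one approximation and proved $O(1/N)$ decay of the mean squared error.

Other approaches use additional knowledge: trusted probe states [6, 7], a known symmetry [8], or a sparse calibration model [9]. With a perfect detector, the optimal single-copy rates are known, and adaptivity does not improve them in trace distance [10, 11]. To our knowledge, the optimal rates have remained open when both the state and the noise are unknown.

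Our contributions are as follows. First, we give an adaptive algorithm that alternately improves its estimates of the state and of the noise. Next, we prove lower bounds that match it up to constants. Together these show that adaptivity gives an advantage exponential in $n$ for learning the noise. We also improve the bounds of [1] in their own error measures, by a factor of at least $2^n$, and by $4^n$ for doubly stochastic noise. Finally, we treat low-rank states. Table 1 summarizes the results.

| Task, up to gauge | Ref. [1] | This work |
|---|---|---|
| Locate Pauli coefficients above $\beta$ | $\tilde O\big(8^n/(\beta^2\Vert A\Vert_{\rm uni}^2)\big)$ | $\tilde O\big(4^nq_{\max}/(\beta^2\Vert A\Vert_{\rm uni}^2)\big)$ |
| All coefficients, $\epsilon\le\Vert\rho\Vert_{\rm mix}/2$ | $\tilde O\big(8^n/(\epsilon^4\Vert A\Vert_{\rm uni}^2)\big)$ | $\tilde O\big(4^nq_{\max}/(\epsilon^2\Vert\rho\Vert_{\rm mix}^2\Vert A\Vert_{\rm uni}^2)\big)$ |
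| State, trace norm | – | $\Theta\big(8^n/(\eta\epsilon^2)\big)$ for every $A$ |
| Noise, relative error, nonadaptive | – | $\Theta\big(4^n/(\gamma\epsilon^2)\big)$ |
| Noise, relative error, adaptive | – | $\Theta\big(\gamma^{-1}[2^{3n/2}(\sqrt n+1/\epsilon)+2^n/\epsilon^2]\big)$ |

*Table 1. Shot counts, in the notation of Sec. 2; note that $q_{\max}\le1$. Corollaries 1 and 2 give the parameter ranges for the lower bounds.*

Several of our tools come from earlier work. The use of Clifford moments and medians of means follows classical shadows [12]. The iteration is a noisy power method [13], related to adaptive methods for bandit phase retrieval [14, 15]. The passage from Fisher information to mutual information is due to Aras et al. [16] and was applied to tomography by Keskin et al. [17]. Our lower bound for the state follows that route and is close to the bounds of [18] for constrained measurements. The main new ingredients are the permuted eigenbasis measurement of Sec. 3.1 and the information bound for an unknown detector in Appendix E.

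The rest of the paper proceeds as follows.

- Sec. 2 defines the model, the signal strength and the error measures.
- Sec. 3 gives the algorithm and the upper and lower bounds.
- Sec. 4 uses prior information to fix the gauge and reduce the cost.
- Sec. 5 discusses limitations and open questions. The proofs of the theorems are in the appendices.

## 2 Problem statement and notation

### 2.1 The model and its gauge

We use the computational-basis setting of [1], with $n\ge2$ and $d=2^n$. A *shot* applies an error-free unitary $U$ to a fresh copy of $\rho$ and measures in the computational basis. A true outcome $j$ is reported as $k$ with probability $A_{kj}$. Both $\rho$ and the $d\times d$ stochastic matrix $A$ are unknown. A protocol is *adaptive* if $U$ may depend on earlier outcomes.

Define
$$X=\rho-\frac Id,\qquad q_k=\frac1d\sum_jA_{kj},\qquad F_{kj}=A_{kj}-q_k .$$
Write $F_k$ for row $k$ of $F$, and $x(U)$ for the diagonal of $UXU^\dagger$. The outcome probabilities are
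$$\tilde y_k(U)=q_k+F_k\cdot x(U).\tag{1}$$
They are invariant under $(X,F)\to(X/\alpha,\alpha F)$. By Theorem 1 of [1], this is the only ambiguity when $X,F\neq0$.

Let $\mathcal H$ be the space of traceless Hermitian matrices with the Hilbert–Schmidt inner product. Let $\mathcal F$ be the space of real $d\times d$ matrices with zero row sums. For positive weights $w$, put
$$\langle G,G'\rangle_w=\sum_kw_k\,G_k\cdot G'_k .$$
The weights $w_k=1/q_k$ give the $\chi^2$ norm, denoted $\|\cdot\|_*$. Outcomes with $q_k=0$ never occur and are omitted from this norm. Throughout, $c$ and $C$ are positive absolute constants whose values may change.

### 2.2 Signal strength and error measures

Set
$$s=\|X\|_2,\qquad \eta=\frac{\|F\|_*^2}{d(d-1)},\qquad \gamma=\eta s^2 .$$
The *efficiency* $\eta\in[0,1]$ equals $1$ for perfect readout. It vanishes exactly when the output is independent of the input. The *signal strength* $\gamma$ is gauge invariant: the Haar average of $\chi^2(\tilde y(U)\,\|\,q)$ is $\gamma d/(d+1)$. Conditions 1 and 2 of [1] together say that $\gamma>0$.

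For estimates $\hat X,\hat F$ and a gauge parameter $\alpha$, define
$$\mathrm{err}_\rho=\frac{\|\alpha\hat X-X\|_2}{\|X\|_2},\qquad \mathrm{err}_A=\frac{\|\hat F/\alpha-F\|_*}{\|F\|_*}.$$
Our upper bounds use the same $\alpha$ in both errors. Our lower bounds allow the best $\alpha$ for each error separately.

The remaining part of $A$ is $q\mathbf 1^T$. Outcome frequencies from $M$ random Clifford shots estimate it with mean squared error at most $d^2/M\le2\|F\|_*^2/(\eta M)$. This is negligible in all our bounds.

For comparison with [1], let $s_P=\operatorname{Tr}(P\rho)$ for normalized traceless Pauli strings $P$. Put $\|\rho\|_{\rm mix}=\max_P|s_P|$, $\|A\|_{\rm uni}=\max_{k,j}|F_{kj}|$ and $q_{\max}=\max_kq_k$.

> **Running example.** Let $\rho$ be a computational basis state, and let each readout bit flip independently with probability $p$. Then $s^2=1-2^{-n}$ and $\eta=[(2-4p+4p^2)^n-1]/(2^n-1)$. The two-qubit example of [1] has $p=0.1$, so $\eta=0.5632$ and $\gamma=0.4224$. For $p=1/(5n)$, the signal strength is bounded below by a constant for all $n$.

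## 3 Simultaneous tomography: algorithm and optimal sample complexity

### 3.1 The adaptive algorithm

The algorithm combines two randomized measurements.

**From a noise estimate to a state estimate.** Apply $M$ independent uniformly random Clifford unitaries $U_i$, with outcomes $K_i$. This record defines a linear map from $\mathcal F$ to $\mathcal H$:
$$\mathsf S(G)=\frac{d^2-1}{M}\sum_{i=1}^Mw_{K_i}\,U_i^\dagger\operatorname{diag}(G_{K_i})\,U_i .\tag{2}$$
Its mean is $\langle G,F\rangle_wX$.

**From a state estimate to a noise estimate.** Given $Y\in\mathcal H$, choose a unitary $V$ with $VYV^\dagger=\operatorname{diag}(\lambda)$. Take $M$ new shots with unitaries $\Pi_iV$, where the $\Pi_i$ are independent uniform permutations of the computational basis. Define $\mathsf N_M(Y)\in\mathcal F$ by its rows:
$$\mathsf N_M(Y)_k=\frac{d-1}{M}\sum_{i=1}^M\mathbb 1[K_i=k]\;\Pi_i\lambda .\tag{3}$$
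Its mean is $\langle Y,X\rangle F$. A Clifford unitary spreads $Y$ over $d^2-1$ directions, whereas a permutation keeps it in the $d-1$ directions that the detector sees. This is the source of the adaptive advantage.

> **Algorithm 1: Adaptive simultaneous tomography.** The input is a shot budget $N$, taken to be a multiple of $4n$. Put $M=N/4$.
>
> 1. *Choose weights.* Take $M$ random Clifford shots, and let $M_k$ count outcome $k$. Set $w_k=M/(2M_k+2\kappa)$, where $\kappa=4\ln(200d)$.
> 2. *Store one record.* Take $M$ more random Clifford shots and form $\mathsf S$.
> 3. *Iterate.* Draw a standard Gaussian $Y_0\in\mathcal H$. For $i=1,\dots,n$, set $Y_i=\mathsf S\big(\mathsf N_{M/n}(Y_{i-1})\big)$.
> 4. *Return* $\hat X=Y_n/\|Y_n\|_2$ and $\hat F=\mathsf N_M(\hat X)$.

The algorithm needs no knowledge of $\rho$, $A$ or $\gamma$. Its classical running time is polynomial in $d$ and $N$.

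For intuition, put $T=N\gamma$. The squared correlation between $Y_i$ and $X$ starts near $4^{-n}$. While it is small, each round multiplies it by roughly $T^2/(nd^3)$. Only one factor of $n$ appears because every round reuses the same Clifford record.

### 3.2 Sample complexity

**Theorem 1 (Adaptive protocol).** *For any $\rho$ and $A$, suppose $T=N\gamma\ge C\sqrt n\,d^{3/2}$. With probability at least $0.9$, the output of Algorithm 1 satisfies*
$$\mathrm{err}_\rho^2\le C\frac{d^2}{T},\qquad \mathrm{err}_A^2\le C\left(\frac dT+\frac{d^3}{T^2}\right),$$
*with $\alpha=\langle\hat X,X\rangle$.*

The proof is in Appendix B. If only nonadaptive Clifford circuits are available, we have the following.

**Theorem 2 (Nonadaptive Clifford protocols).** *Take $N$ shots with independent uniformly random Clifford unitaries.*

1. *If $T=N\gamma\ge Cd^2$, there is an estimator with $\mathrm{err}_\rho^2,\ \mathrm{err}_A^2\le Cd^2/T$ with probability at least $0.9$.*
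2. *Let $0<\tau\le1$. If $N\ge Cd^2q_{\max}(n+\ln(1/\delta))/\tau^2$, then with probability $1-\delta$ all products $s_PF_{kj}$ can be estimated to error $\tau$.*
   - *Taking $\tau=0.005\beta\|A\|_{\rm uni}$ yields a set containing every $P$ with $|s_P|\ge1.01\beta$ and no $P$ with $|s_P|<\beta$.*
   - *Taking $\tau=\epsilon\|\rho\|_{\rm mix}\|A\|_{\rm uni}/4$, with $\epsilon\le1$, yields a reference string $R$ and all ratios $s_P/s_R$ to additive error $\epsilon$.*

The proof is in Appendix C. Part 2 gives the first two rows of Table 1. It also replaces $8^n$ by $4^nq_{\max}$ in Corollary 1 of [1].

> **Running example.** Take $p=1/(5n)$, without telling the protocol anything about the structure of $\rho$ or $A$. Here $\|\rho\|_{\rm mix}=2^{-n/2}$, so the bound of [1] allots at least order $16^n$ shots to its first step. Algorithm 1 learns the noise matrix to any fixed relative accuracy with $O(\sqrt n\,2^{3n/2})$ shots.

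### 3.3 Lower bounds

**Theorem 3 (Lower bounds).** *Consider $N$-shot protocols that succeed with probability at least $2/3$. They may be adaptive unless stated otherwise.*

1. ***State.*** *Fix any $A$ with $\eta>0$, known to the protocol. Let $0<s_0\le1/(4\sqrt d)$ and $\epsilon\le c$. Suppose the protocol achieves $\min_\alpha\|\alpha\hat X-X\|_1\le2\epsilon s_0\sqrt d$ whenever $s_0\le s\le2s_0$. (This holds if it achieves $\mathrm{err}_\rho\le\epsilon$.) Then $N\eta s_0^2\ge cd^2/\epsilon^2$.*

2. ***Noise.*** *Let $0<\eta_0\le1/4$, $0<s_0^2\le1-1/d$ and $\epsilon\le c/\sqrt{1+\eta_0d}$. Suppose the protocol achieves $\mathrm{err}_A\le\epsilon$ whenever $\eta\ge\eta_0$ and $s\ge s_0$. Then $T_0=N\eta_0s_0^2$ satisfies:*
   - *(a) $T_0\ge cd/\epsilon^2$;*
   - *(b) $T_0\ge cd^2/\epsilon^2$, if the protocol is nonadaptive;*
   - *(c) $T_0\ge cd^{3/2}/\epsilon$, if $s_0^2\le c/d$;*
   - *(d) $T_0\ge c\sqrt n\,d^{3/2}$, if $s_0^2\le c/d$ and $\eta_0\le c/d$.*

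The proof is in Appendices D and E. Combining the three theorems gives the optimal cost of each half of the SPAM problem.

**Corollary 1 (Optimal cost of learning the readout noise).** *Suppose either that $\gamma_0\le c/d^2$ and $\epsilon\le c$, or that $\gamma_0\le1/8$ and $\epsilon\le c/\sqrt d$. The number of shots needed to achieve $\mathrm{err}_A\le\epsilon$ on all systems with $\gamma\ge\gamma_0$ is*
$$\Theta\left(\frac1{\gamma_0}\left[d^{3/2}\sqrt{\log d}+\frac{d^{3/2}}{\epsilon}+\frac d{\epsilon^2}\right]\right)$$
*for adaptive protocols, and $\Theta\big(d^2/(\gamma_0\epsilon^2)\big)$ for nonadaptive ones. Both upper bounds hold for all $\gamma_0>0$ and $\epsilon\le1$.*

*Proof.* Theorems 1 and 2 give the upper bounds. In the first regime, apply Theorem 3 with $s_0^2$ a small multiple of $1/d$ and $\eta_0=\gamma_0/s_0^2$. In the second regime the term $d/\epsilon^2$ dominates. Apply (a) and (b) with $\eta_0=1/4$ and $s_0^2=4\gamma_0$. ∎

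**Corollary 2 (Optimal cost of learning the state).** *For every $A$ with $\eta>0$ and every $\epsilon\le c$, achieving $\min_\alpha\|\alpha\hat X-X\|_1\le\epsilon$ on all states takes $\Theta\big(d^3/(\eta\epsilon^2)\big)$ shots. This holds whether or not $A$ is known.*

*Proof.* The lower bound is part 1 of Theorem 3 with $s_0=1/(4\sqrt d)$. For the upper bound, take $N=Cd^3/(\eta\epsilon^2)$. If $s\le\epsilon/\sqrt d$, then $\alpha=0$ suffices. Otherwise $T\ge Cd^2$, and Theorem 1 bounds the error by $\sqrt d\,s\,\mathrm{err}_\rho\le\epsilon$. ∎

At constant accuracy, the detector can therefore be calibrated with about $\sqrt{d/\log d}$ times fewer shots than are needed, in the worst case, to learn the state used to calibrate it.

## 4 Using prior information: gauge fixing and low-rank states

In Theorem 1, $|\alpha|=s\sqrt{1-\mathrm{err}_\rho^2}$. Known purity, one of the priors considered in [1], thus determines $|\alpha|$ to second order in the error, without further shots.

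A bound on the rank does more. It fixes the gauge completely, including the sign, and it lowers the cost.

**Theorem 4 (Low-rank tomography with unknown readout).** *Let $\rho$ have rank at most $r<d/2$, and let $\epsilon\le1$. There is a protocol that, given only $r$, $\eta$ and $\epsilon$, uses*
$$O\left(\frac{dr^2}{\eta\epsilon^2}+\frac{dr}{\eta}\min\Big\{\sqrt{nd},\ \frac n\eta\Big\}\right)$$
*shots and returns a state with $\|\hat\rho-\rho\|_1\le\epsilon$ with probability at least $0.8$. The second option in the minimum is attained by nonadaptive Clifford shots. A lower bound on $\eta$ may be used in its place throughout.*

The proof is in Appendix C. The second term pays for calibration and does not depend on $\epsilon$. Even with a perfect detector, adaptive single-copy protocols need $\Omega(dr^2/\epsilon^2)$ copies for small $\epsilon$ [11, Theorem 1.1]. So for constant efficiency and $r/\epsilon^2\ge n$, completely unknown readout noise costs only a constant factor.

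## 5 Discussion

We have found the optimal cost of learning each component of a SPAM model up to gauge. An unknown detector does not make general state tomography harder. An unknown state does make detector calibration harder, by an amount that depends strongly on adaptivity.

The results have limitations. As in [1], gates are assumed to be perfect. Algorithm 1 uses general unitaries, whose circuits can be exponentially large. Theorem 2 uses only Clifford circuits, but its first part relies on an exhaustive classical search, as does Theorem 4. Corollary 1 does not claim optimality for strong signals at coarse accuracy, where positivity of $\rho$ and $A$ can help.

Two questions seem natural. Can the adaptive rate be reached with polynomial-size circuits? Is the calibration term in Theorem 4 optimal?

## Appendix A: Moments of the randomized measurements

**Lemma 1 (Clifford shot).** *Let $U$ be a uniformly random Clifford unitary, with outcome $K$. For $O\in\mathcal H$ and $G\in\mathcal F$, put $\zeta=(d^2-1)w_K\operatorname{Tr}[\operatorname{diag}(G_K)UOU^\dagger]$. Then*
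$$\mathbb E\zeta=\langle O,X\rangle\langle G,F\rangle_w,\qquad \mathbb E\zeta^2\le4d^2\|O\|_2^2\sum_kw_k^2q_k\|G_k\|^2 .$$

*Proof.* The Clifford group is a unitary 3-design [19], so we may average over Haar measure. Put $E=\operatorname{diag}(A_k)$ and $D=\operatorname{diag}(G_k)$. By (1) and Schur orthogonality on $\mathcal H$,
$$\mathbb E\big[\tilde y_k(U)\operatorname{Tr}(DUOU^\dagger)\big]=\frac{(F_k\cdot G_k)\langle O,X\rangle}{d^2-1}.$$
Summing over $k$ gives the mean.

For the second moment, the Weingarten formula [20] gives
$$\mathbb E\big[\operatorname{Tr}(EU\rho U^\dagger)\operatorname{Tr}(DUOU^\dagger)^2\big]=\sum_{\pi,\pi'\in S_3}\mathrm{Wg}(\pi^{-1}\pi')\operatorname{Tr}_\pi(E,D,D)\operatorname{Tr}_{\pi'}(\rho,O,O).$$
Here $\operatorname{Tr}_\pi$ is the product of traces along the cycles of $\pi$. On the identity, a transposition and a 3-cycle, $\mathrm{Wg}$ equals $d^2-2$, $-d$ and $2$ respectively, each divided by $d(d^2-1)(d^2-4)$.

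Since $D$ and $O$ are traceless, only $\pi,\pi'\in\{(23),(123),(132)\}$ contribute. For these, the two trace factors lie in $[0,dq_k\|G_k\|^2]$ and $[0,\|O\|_2^2]$. Of the nine pairs, three give the identity and two give a 3-cycle. The other four contribute nonpositive terms. The sum is therefore at most
$$\frac{3d^2-2}{(d^2-1)(d^2-4)}\,q_k\|G_k\|^2\|O\|_2^2\le\frac{4q_k\|G_k\|^2\|O\|_2^2}{d^2-1},$$
since $d\ge4$. Multiply by $(d^2-1)^2w_k^2$ and sum over $k$. ∎

**Lemma 2 (Permuted eigenbasis shot).** *Let $\Gamma=\mathsf N_1(Y)$. Then $\mathbb E\Gamma=\langle Y,X\rangle F$ and $\mathbb E\|\Gamma\|_*^2\le d^3\|Y\|_2^2$. For every $G\in\mathcal F$,*
$$\mathbb E\langle G,\Gamma\rangle_w^2\le d\sum_{k,j}w_k^2G_{kj}^2\Big(2q_k\|Y\|_2^2+A_{kj}\operatorname{Tr}(\rho Y^2)\Big).$$

*Proof.* Let $p$ be the diagonal of $V\rho V^\dagger$, so that $\Pr(K=k\mid\Pi)=A_k\cdot\Pi p$. The matrix $\mathbb E[\Pi\lambda(\Pi p)^T]$ commutes with all permutations, has zero column sums, and has trace $\lambda\cdot p=\langle Y,X\rangle$. Hence it equals $\langle Y,X\rangle(I-\mathbf 1\mathbf 1^T/d)/(d-1)$, which gives the mean. The second claim holds because $K$ has law $q$ and $\|\Gamma\|_*^2=(d-1)^2\|\lambda\|^2/q_K$.

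For the last claim, write
$$\mathbb E\big[(A_k\cdot\Pi p)(G_k\cdot\Pi\lambda)^2\big]=\frac1d\sum_{i,j}A_{kj}\,p_i\,\mathbb E\big[(G_k\cdot\Pi\lambda)^2\mid\Pi:i\mapsto j\big].$$
Both $G_k$ and $\lambda$ sum to zero, so the conditional mean of $G_k\cdot\Pi\lambda$ is $\frac d{d-1}G_{kj}\lambda_i$. For a uniform permutation of $m$ points, the variance of $a\cdot\Pi b$ is the product of the squared norms of the centered vectors, divided by $m-1$. The conditional variance is thus at most $\|G_k\|^2\|\lambda\|^2/(d-2)$.

Now multiply by $(d-1)^2w_k^2$ and sum over $k$. The claim follows from $(d-1)^2/(d-2)\le2d$ and $\sum_ip_i\lambda_i^2=\operatorname{Tr}(\rho Y^2)$. ∎

Call positive weights *admissible* if $w_kq_k\le1$ for all $k$ and $f:=\|F\|_w$ satisfies $f^2\ge\eta d^2/12$.

**Lemma 3 (Weights).** *If $M\ge4\kappa d/\eta$, Step 1 of Algorithm 1 returns admissible weights with probability at least $0.99$.*

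*Proof.* The count $M_k$ is binomial with mean $Mq_k$. If $Mq_k\le2\kappa$, then $w_kq_k\le1$ automatically. Otherwise $M_k\ge Mq_k/2$ except with probability $e^{-\kappa/4}$, by Chernoff's bound, and again $w_kq_k\le1$. If $Mq_k\ge\kappa$, then $M_k\le2Mq_k$ except with probability $e^{-\kappa/3}$, and in that case $w_kq_k\ge1/6$. The total failure probability is at most $0.01$.

Row $k$ contributes at most $\|A_k\|^2/q_k\le d^2q_k$ to $\|F\|_*^2$. Rows with $Mq_k<\kappa$ therefore contribute at most $d^3\kappa/M\le\eta d^2/4$ in total. Since $\|F\|_*^2\ge3\eta d^2/4$, the other rows contribute at least $\eta d^2/2$. ∎

## Appendix B: Proof of Theorem 1

The hypothesis on $T$ implies that of Lemma 3, so we condition on admissible weights. Put
$$e=X/s,\qquad \phi=F/f,\qquad \Lambda=Ms^2f^2/d^2\ge T/48 .$$
We may assume $\Lambda\ge C_*\sqrt n\,d^{3/2}$, where $C_*$ is a large constant. The constants $C$ below do not depend on $C_*$.

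For $Y\in\mathcal H$, let $Y_\perp=Y-\langle Y,e\rangle e$ and define
$$Q(Y)=\|Y_\perp\|_2^2+d\operatorname{Tr}(\rho Y_\perp^2).$$
This is a positive semidefinite quadratic form. Its trace is at most $2d^2$, because the same form without the projection equals $2$ on each normalized Pauli string. We track $a_i=Q(Y_i)/\langle Y_i,e\rangle^2$, which bounds the squared tangent of the angle between $Y_i$ and $X$.

**Step 1: Fluctuations of the new shots.** Scale $Y$ so that $\langle Y,e\rangle=1$, and put $a=Q(Y)$. By Lemma 2, $\mathsf N_{M/n}(Y)=sf(\phi+Z)$ with $\mathbb EZ=0$.

Let $c_{kj}\in\mathcal F$ be the row-centered matrix unit at position $(k,j)$, multiplied by $\sqrt{(2q_k+A_{kj})/d}$. Then $\sum_{k,j}\|c_{kj}\|_w^2\le3\sum_kw_kq_k\le3d$. Since $\operatorname{Tr}(\rho Y^2)\le\|Y\|_2^2\le1+a$, Lemma 2 gives
$$\mathbb E\langle G,Z\rangle_w^2\le\frac{n(1+a)}\Lambda\sum_{k,j}\langle G,c_{kj}\rangle_w^2 .$$
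Consequently, every positive semidefinite quadratic form $\Psi$ on $\mathcal F$ satisfies
$$\mathbb E\Psi(Z)\le\frac{n(1+a)}\Lambda\sum_{k,j}\Psi(c_{kj}).\tag{4}$$

Along $\phi$ we need a sharper bound. Using $A_{kj}\le dq_k$ and $\operatorname{Tr}(\rho Y^2)\le2+2\operatorname{Tr}(\rho Y_\perp^2)$ in Lemma 2, we get
$$\mathbb E\langle\phi,Z\rangle_w^2\le\frac n{d\Lambda}\big(2\|Y\|_2^2+d\operatorname{Tr}(\rho Y^2)\big)\le\frac{2n(1+d+a)}{d\Lambda}.\tag{5}$$

**Step 2: The stored record.** Write $\mathsf S(G)=sf\big(\langle\phi,G\rangle_we+\mathsf EG\big)$. By Lemma 1, for fixed $O$ and $G$,
$$\mathbb E\langle O,\mathsf EG\rangle^2\le4\|O\|_2^2\|G\|_w^2/\Lambda .$$
Diagonalizing $Q$ gives $\mathbb EQ(\mathsf EG)\le8d^2\|G\|_w^2/\Lambda$. By Markov's inequality, the following four bounds hold together with probability at least $0.96$:
$$\langle e,\mathsf E\phi\rangle^2\le\frac C\Lambda\le\frac1{16},\qquad Q(\mathsf E\phi)\le\frac{Cd^2}\Lambda,$$
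$$\sum_{k,j}\langle e,\mathsf Ec_{kj}\rangle^2\le\frac{Cd}\Lambda,\qquad \sum_{k,j}Q(\mathsf Ec_{kj})\le\frac{Cd^3}\Lambda .\tag{6}$$
Fix such a record. Each round uses new shots, so (4) and (5) hold conditionally on the record and on all earlier rounds.

**Step 3: One round.** With $Y_{i-1}$ scaled as in Step 1, the next iterate is proportional to
$$(1+\langle\phi,Z\rangle_w)\,e+\mathsf E\phi+\mathsf EZ .$$
Say that the round *fails* if $|\langle\phi,Z\rangle_w+\langle e,\mathsf EZ\rangle|>1/4$. By (4)–(6) and Chebyshev's inequality, the conditional probability of failure is at most
$$C\left[\frac{n(1+d+a_{i-1})}{d\Lambda}+\frac{nd(1+a_{i-1})}{\Lambda^2}\right]\le C\left[\frac n\Lambda+\frac{1+a_{i-1}}{C_*d^2}\right].\tag{7}$$
If the round does not fail, the component along $e$ is at least $1/2$. Then $a_i\le8Q(\mathsf E\phi)+8Q(\mathsf EZ)$.

**Step 4: All rounds.** Say that the initialization fails if $|\langle Y_0,e\rangle|<0.01$. This has probability below $0.01$. Let $\bar a_i$ be the expectation of $a_i$ times the indicator that nothing has failed through round $i$. Then $\bar a_0\le2\cdot10^4d^2$. By (4) and (6),
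$$\bar a_i\le\frac{Cd^2}\Lambda+\vartheta(1+\bar a_{i-1}),\qquad \vartheta=\frac{Cnd^3}{\Lambda^2}.$$
For large $C_*$ we have $\vartheta\le\min\{1/4,\,d^2/\Lambda\}$. Therefore $\bar a_i\le Cd^2/\Lambda+\vartheta^i\bar a_0$. Since $d^2=4^n$, we have $\vartheta^n\bar a_0\le C\vartheta$, and so
$$\bar a_n\le Cd^2/\Lambda .$$
We also have $\sum_{i<n}(1+\bar a_i)\le Cd^2$ and $n^2/\Lambda\le1/C_*$. Summing (7), the probability that some round is the first to fail is at most $C/C_*\le0.01$.

**Step 5: The output.** With $\alpha=\langle\hat X,X\rangle$, the matrix $\alpha\hat X$ is the orthogonal projection of $X$ on the line through $Y_n$. Hence $\mathrm{err}_\rho^2\le a_n$ and $\alpha^2\ge s^2/(1+a_n)$. By Lemma 2, $\hat F$ has conditional mean $\alpha F$, and
$$\mathbb E[\mathrm{err}_A^2\mid\hat X]\le\frac{d^3}{M\alpha^2\|F\|_*^2}\le\frac{Cd(1+a_n)}T .$$
Two more applications of Markov's inequality, each at level $0.01$, give the stated bounds. The total failure probability is at most $0.09$. ∎

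## Appendix C: Proofs of Theorems 2 and 4

We use the standard median-of-means bound [12]. Given $L$ statistics of a shot, each of variance at most $v$, any $M\ge C\ln(2L/\delta)$ independent shots estimate all their means to error $C\sqrt{v\ln(2L/\delta)/M}$ with probability $1-\delta$.

Let $w$ be admissible, and let $\mathcal O\subset\mathcal H$ and $\mathcal G\subset\mathcal F$ be finite sets whose elements have norm at most $1$. By Lemma 1, with probability $0.99$, $M$ Clifford shots estimate all products $\langle O,X\rangle\langle G,F\rangle_w$ to error
$$Cd\sqrt{\ln(2|\mathcal O||\mathcal G|)/M}.\tag{8}$$
To *search* these sets means to select the pair whose estimate is largest in absolute value.

### C.1 Proof of Theorem 2

*Part 1.* Use four batches of $M=N/4$ shots. The first gives admissible weights.

With the second, search $1/2$-nets of the two unit spheres, each of size at most $5^{d^2}$ [21]. Some pair has product at least $(7/8)^2sf$. For $T\ge Cd^2$, the error (8) is at most $sf/8$. The selected $G$ therefore satisfies $|\mu|\ge f/2$, where $\mu=\langle G,F\rangle_w$.

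With the third batch, form $\mathsf S(G)$. Summing Lemma 1 over an orthonormal basis of $\mathcal H$ gives
$$\mathbb E\|\mathsf S(G)/\mu-X\|_2^2\le\frac{4d^4}{M\mu^2}\le\frac{Cs^2d^2}T .$$
Let $\hat X$ be $\mathsf S(G)$ normalized, and put $\alpha=\langle\hat X,X\rangle$. With probability $0.99$, $\mathrm{err}_\rho^2\le Cd^2/T\le1/2$, and then $\alpha^2\ge s^2/2$.

With the fourth batch, set
$$\hat F_{kj}=\frac{d^2-1}M\sum_i\mathbb 1[K_i=k]\,\langle j|U_i\hat XU_i^\dagger|j\rangle .$$
Lemma 1 with weights $1/q_k$ gives $\mathbb E\|\hat F-\alpha F\|_*^2\le4d^4/M$. Markov's inequality yields $\mathrm{err}_A^2\le Cd^2/T$.

*Part 2.* Apply Lemma 1 with $w\equiv1$, with $O=P$, and with $G$ the row-centered matrix unit at $(k,j)$. The mean is $s_PF_{kj}$ and the variance is at most $4d^2q_k$. There are fewer than $d^4$ such statistics, so medians of means give estimates $m_{Pkj}$ with error at most $\tau$.

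Since $\max_{k,j}|s_PF_{kj}|=|s_P|\,\|A\|_{\rm uni}$, the thresholding rule of [1] applies: keep $P$ when $\max_{k,j}|m_{Pkj}|\ge1.005\beta\|A\|_{\rm uni}$.

For the ratios, let $(R,k,j)$ maximize $|m_{Rkj}|$. Then
$$|s_RF_{kj}|\ge\|\rho\|_{\rm mix}\|A\|_{\rm uni}-2\tau\ge2\tau/\epsilon .$$
The estimate $t_P=m_{Pkj}/m_{Rkj}$ has $|t_P|\le1$, so $|s_PF_{kj}-t_Ps_RF_{kj}|\le2\tau$. Dividing by $|s_RF_{kj}|$ gives $|s_P/s_R-t_P|\le\epsilon$. ∎

### C.2 Proof of Theorem 4

The rank bound gives $s^2\ge1/r-1/d\ge\max\{1/(2r),1/d\}$. We first find admissible weights and a matrix $G$ with $\|G\|_w=1$ and $|\langle G,F\rangle_w|\ge f/6$. There are two ways to do this.

*Adaptive calibration.* With $O(\sqrt n\,d^{3/2}r/\eta)$ shots, Algorithm 1 gives admissible weights and $\mathrm{err}_A\le1/8$. Then $\|\hat F/\alpha-F\|_w\le\|F\|_*/8\le f/2$. Take $G=\hat F/\|\hat F\|_w$.

*Nonadaptive calibration.* Lemma 3 supplies the weights with $O(nd/\eta)$ shots. We construct $\mathcal G$ by Maurey's empirical method [21]. Let $m=\lceil48/\eta\rceil$, and let $\tilde A$ replace each column of $A$ by the empirical distribution of $m$ draws from it. Then
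$$\mathbb E\|\tilde A-A\|_w^2\le\sum_{k,j}w_kA_{kj}/m\le d^2/m\le f^2/4 .$$
Let $\mathcal G$ consist of all stochastic matrices with entries in $\frac1m\mathbb Z$, row-centered and normalized, discarding zero. It has at most $d^{md}$ elements. Row-centering is an orthogonal projection, so some $G\in\mathcal G$ has $\langle G,F\rangle_w\ge\sqrt3f/2$.

Let $\mathcal O$ consist of the traceless parts of a $1/4$-net of the unit-norm Hermitian matrices of rank at most $r$. The covering bound for low-rank matrices [22] allows $|\mathcal O|\le e^{Cdr}$. Since $\|\rho\|_2^2\le2s^2$, the net point nearest to $\rho/\|\rho\|_2$ has $\langle O,X\rangle\ge(1/\sqrt2-1/4)s$.

Some pair therefore has product at least $sf/3$. With $M=C(dr+nd/\eta)\,r/\eta$ shots, the error (8) is at most $sf/12$. The search then returns a suitable $G$.

*Reconstruction.* Put $\mu=\langle G,F\rangle_w$. Take a $1/4$-net of unit vectors $v\in\mathbb C^d$, of size at most $9^{2d}$. Apply (8) to $O=|v\rangle\langle v|-I/d$ with $M$ new shots. This gives estimates $m_v$ of $\mu\langle v|X|v\rangle$ with error at most $|\mu|\delta$, where $\delta=C\sqrt{d/(\eta M)}$.

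Choose $t\in\mathbb R$ and a state $\hat\rho$ of rank at most $r$ that minimize
$$\max_v\big|m_v-t\langle v|\hat\rho-I/d|v\rangle\big| .$$
Let $R=(t/\mu)\hat\rho-\rho$. The pair $(\mu,\rho)$ is feasible, and a $1/4$-net determines the operator norm of a Hermitian matrix within a factor $2$. Hence
$$\big\|R-(\operatorname{Tr}R)I/d\big\|_{\rm op}\le4\delta .$$
Because $\operatorname{rank}R\le2r<d$, the matrix $R$ has a kernel. This forces $|\operatorname{Tr}R|/d\le4\delta$, so $\|R\|_{\rm op}\le8\delta$ and $\|R\|_1\le16r\delta$. Finally, $\operatorname{Tr}R=t/\mu-1$, so
$$\|\hat\rho-\rho\|_1\le\|R\|_1+|\operatorname{Tr}R|\le32r\delta .$$
Taking $M=Cdr^2/(\eta\epsilon^2)$ completes the proof. ∎

## Appendix D: Proof of Theorem 3, parts 1 and 2(a)–(c)

### D.1 Technical lemmas

Let $H_t$ consist of the protocol's private randomness and its first $t$ outcomes, and put $H=H_N$. Under a prior on $(\rho,A)$, write $\mathcal E_t=\mathbb E\|x(U_t)\|^2$. We use the fact that $I(g;H)\le I(g;H\mid z)$ when $g$ and $z$ are independent.

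**Lemma 4 (cf. [16, 17]).** *Let $g$ be a standard Gaussian vector. Suppose the likelihood $L_H(g)$ of each outcome sequence is Lipschitz and bounded away from zero. Then*
$$I(g;H)\le\tfrac12\,\mathbb E\|\nabla_g\ln L_H\|^2 .$$
*If $g$ determines $(\rho,A)$, the right side equals $\frac12\sum_t\mathbb E\sum_k\|\nabla_g\tilde y_k(U_t)\|^2/\tilde y_k(U_t)$.*

*Proof.* Fix the private randomness. The mutual information is the sum of $\operatorname{Ent}(L)$ over outcome sequences. Apply the Gaussian logarithmic Sobolev inequality $\operatorname{Ent}(L)\le\frac12\mathbb E[\|\nabla L\|^2/L]$ [23]. For the second claim, the gradients $\nabla_g\ln\tilde y_{K_t}(U_t)$ are martingale differences given $g$. ∎

**Lemma 5 (Fano bound).** *Let $z\in\mathbb R^m$ have density at most $2^{-m}$. Suppose that, with probability at least $1/2$, one of $\ell$ points computed from $H$ lies within $\sqrt m/10$ of $z$. Then $I(z;H)\ge3m/4-\ln(2\ell)$.*

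*Proof.* A ball of that radius has volume at most $(2\pi e/100)^{m/2}$, and hence probability at most $e^{-3m/2}$. If $z$ and $H$ were independent, the event would have probability $p_0\le\ell e^{-3m/2}$. Data processing gives $I(z;H)\ge\frac12\ln(1/p_0)-\ln2$. ∎

**Lemma 6 (Removing the gauge).** *Let $\psi$ be a linear functional with $|\psi(\cdot)|\le\|\cdot\|$ for some norm. Suppose $\psi(W)=b>0$, $\|W\|\le2b$, and $\|t\hat W-W\|\le2\epsilon b$ for some real $t$, where $\epsilon\le1/4$. Then $\tilde W=b\hat W/\psi(\hat W)$ satisfies $\|\tilde W-W\|\le12\epsilon b$.*

*Proof.* Applying $\psi$ shows that $t\hat W=t'\tilde W$ with $|t'-1|\le2\epsilon$. Thus $\|\tilde W-W\|\le(2\epsilon b+4\epsilon b)/t'\le12\epsilon b$. ∎

Fix an absolute constant $C_0$ such that a standard Gaussian $g$ in any subspace of $\mathcal H$ has $\|g\|_{\rm op}\le C_0\sqrt d$ with probability at least $0.9$ [21]. Let $\mathcal K$ be the convex subset of that subspace defined by this inequality. Let $\operatorname{pr}$ be the Euclidean projection onto $\mathcal K$, which is 1-Lipschitz.

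Suppose $X=X_0+\sigma\operatorname{pr}(g)$ for a fixed $X_0$, and suppose $\rho\succeq I/(2d)$ for all $g$. Then $\tilde y_k\ge q_k/2$ and $\|\nabla_g\tilde y_k\|\le\sigma\|F_k\|$. For fixed $A$, Lemma 4 gives
$$I(g;H)\le N\sigma^2\eta d^2 .\tag{9}$$

### D.2 Part 1

Let $P_0$ be a nonidentity Pauli string with eigenvalues $\pm1$. Let $g$ be standard Gaussian in its orthogonal complement in $\mathcal H$, which has dimension $m=d^2-2$. Set
$$X=\frac{s_0P_0}{\sqrt d}+\sigma\operatorname{pr}(g),\qquad\sigma=\frac{C_1\epsilon s_0}d,$$
with $C_1$ a large constant. If $\epsilon\le1/(C_0C_1)$, then $\|X\|_{\rm op}\le2s_0/\sqrt d\le1/(2d)$. So $\rho\succeq I/(2d)$ and $s_0\le s\le2s_0$.

Apply Lemma 6 with the trace norm, $\psi=\operatorname{Tr}(P_0\,\cdot)$ and $b=s_0\sqrt d$. When the protocol succeeds, this gives $\tilde X$ with $\|\tilde X-X\|_1\le12\epsilon s_0\sqrt d$. Let $\hat g\in\mathcal K$ minimize $\|s_0P_0/\sqrt d+\sigma\hat g-\tilde X\|_1$.

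With probability at least $1/2$, the protocol succeeds and $g\in\mathcal K$. In that case
$$\|\hat g-g\|_2^2\le\|\hat g-g\|_{\rm op}\|\hat g-g\|_1\le2C_0\sqrt d\cdot\frac{24\epsilon s_0\sqrt d}\sigma=\frac{48C_0d^2}{C_1}\le\frac m{100}.$$
Lemma 5 and (9) give $m/4\le C_1^2\epsilon^2N\eta s_0^2$. ∎

### D.3 A family of noise matrices

Let $z$ be a $d/2\times d/2$ matrix with zero diagonal. Its $m=\frac d2(\frac d2-1)\ge d^2/8$ other entries are independent and uniform on $[-1,1]$, and $z$ is independent of $\rho$. For $0\le\theta\le1/2$ and $0<\nu\le1/(4d)$, set
$$A=\theta I+(1-\theta)\frac{\mathbf 1\mathbf 1^T}d+\nu\,z\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.\tag{10}$$
This matrix is doubly stochastic, with all entries at least $1/(4d)$. In particular, $\|\cdot\|_*$ is a multiple of the Frobenius norm. The last term of (10) is orthogonal to $F_0=\theta(I-\mathbf 1\mathbf 1^T/d)$, so
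$$\eta=\theta^2+\frac{4\nu^2\|z\|_2^2}{d-1}.\tag{11}$$

Write $z_{ab}=\operatorname{erf}(g'_{ab}/\sqrt2)$ with $g'$ standard Gaussian. This map is 1-Lipschitz. Thus $\|\nabla_{g'}\tilde y_k(U)\|^2\le2\nu^2\|x(U)\|^2$, while $\tilde y_k\ge1/(4d)$. Applying Lemma 4 conditionally on $\rho$ gives
$$I(z;H)\le4d^2\nu^2\sum_t\mathcal E_t .\tag{12}$$

Now take $\theta=\sqrt{\eta_0}$ and $\nu=200\epsilon\sqrt{\eta_0/d}$. The hypothesis on $\epsilon$ ensures that $\nu\le1/(4d)$ and $\eta_0\le\eta\le2\eta_0$.

Apply Lemma 6 with the Frobenius norm, with $\psi$ the component along $F_0$, and with $b=\|F_0\|_2\le\sqrt{\eta_0d}$. Then project onto the span of the perturbations in (10). When the protocol succeeds, this gives $\hat z$ with
$$\|\hat z-z\|_2\le\frac{12\epsilon\sqrt{\eta_0d}}{2\nu}=0.03\,d\le\frac{\sqrt m}{10}.$$
Consider any prior on $\rho$ under which $s\ge s_0$ with probability at least $0.85$. Lemma 5 and (12) imply
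$$\sum_t\mathcal E_t\ge\frac{cd}{\eta_0\epsilon^2}.\tag{13}$$

### D.4 Parts 2(a) and 2(b)

Let $\rho$ be a Haar-random rotation of a fixed state with $s=s_0$. Then $\mathcal E_t\le s_0^2$ for every protocol, and $\mathcal E_t=s_0^2/(d+1)$ for a nonadaptive one. Substituting into (13) proves both claims. ∎

### D.5 Part 2(c)

Let $g$ be standard Gaussian in $\mathcal H$, and set
$$X=\sigma\operatorname{pr}(g),\qquad\sigma=11s_0/d .\tag{14}$$
If $s_0\le1/(22C_0\sqrt d)$, then $\rho\succeq I/(2d)$. Moreover, $s\ge s_0$ whenever $g\in\mathcal K$ and $\|g\|_2^2\ge(d^2-1)/100$. By the ball estimate in Lemma 5, this has probability at least $0.89$.

The next lemma says that aligning the state with the measurement basis requires information about the state.

**Lemma 7.** *Under the prior (14), $\mathcal E_{t+1}\le\sigma^2\big(4d+8I(g;H_t)\big)$.*

*Proof.* For fixed $U$, the function $\|x(U)\|$ is $\sigma$-Lipschitz in $g$. By unitary invariance, its second moment is $\mathbb E\|X\|_2^2/(d+1)\le\sigma^2d$. Put $\xi=(\|x(U)\|/\sigma-\sqrt d)_+$. Gaussian concentration [23] gives $\Pr(\xi>u)\le e^{-u^2/2}$, so $\mathbb Ee^{\xi^2/4}\le2$.

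The unitary $U_{t+1}$ is a function of $H_t$. For this choice of $U$, the Donsker–Varadhan inequality gives $\mathbb E\xi^2/4\le I(g;H_t)+\ln2$. Finish with $\|x(U)\|^2\le2\sigma^2(d+\xi^2)$ and $4\ln2\le d$. ∎

Applying (9) conditionally on $z$ gives $I(g;H)\le242\,T_0$. Lemma 7 and (13) then yield
$$T_0(d+T_0)\ge cd^3/\epsilon^2 .$$
Hence $T_0\ge c\min\{d^2/\epsilon^2,\ d^{3/2}/\epsilon\}=cd^{3/2}/\epsilon$. ∎

## Appendix E: Proof of Theorem 3, part 2(d)

For bounded $d$ the claim follows from part 2(c), so assume $d$ is large. Part 2(a) and $\eta_0s_0^2\le1/d^2$ then give $N\ge d^2$.

Use the state prior (14). Use the noise prior (10) with $\theta=0$ and $\nu^2=200\eta_0/d$, which is allowed when $\eta_0\le1/(3200d)$. Put $\mu=\nu d\le1/4$. By (11), $\eta\ge\eta_0$ except with probability $e^{-3m/2}$.

A successful estimate determines a line through the origin that passes within $\epsilon\sqrt m$ of $z$. Since $\|z\|_2\le\sqrt m$, one of 21 equally spaced points on this line is within $\sqrt m/10$ of $z$. Lemma 5 and (12) give
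$$\sum_t\mathcal E_t\ge cd/\eta_0 .\tag{15}$$

Bound (9) treats the detector as known, and is too weak here. The following replacement uses the fact that it is unknown.

**Lemma 8 (Information through an unknown detector).** *Put $\Sigma_t=\sum_{u\le t}(\mathcal E_u+\sigma^2)$. Under these priors, for every $t\le N$,*
$$I(g;H_t)\le C\sigma^2\mu^4\,\frac Nd\,\Sigma_t .$$

*Proof.* **Step 1: Integration by parts over the detector.** Label the outcome of shot $u$ by its block $a_u\in[d/2]$ in (10) and a sign $\varsigma_u=\pm1$. Let $y_u=\mathcal D_uX\in\mathbb R^{d/2}$ have entries $x_{2b-1}(U_u)-x_{2b}(U_u)$. The linear map $\mathcal D_u$ has norm at most $\sqrt2$, and $\|y_u\|_1\le1$.

Fix the private randomness and the outcome sequence. This fixes every $\mathcal D_u$. The likelihood is
$$L=d^{-t}\prod_{u\le t}\pi_u,\qquad\pi_u=1+\mu\varsigma_u(zy_u)_{a_u}\ge\tfrac12 .$$
Put $\xi_{u,a}=\varsigma_u\mathbb 1[a_u=a]/\pi_u$, and let $z_a$ be row $a$ of $z$. Then
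$$\nabla_XL=\mu L\sum_{u,a}\xi_{u,a}\,\mathcal D_u^*z_a .$$

A uniform variable on $[-1,1]$ satisfies $\mathbb E[z\,h(z)]=\mathbb E[\frac{1-z^2}2h'(z)]$ for every polynomial $h$. Apply this to each entry $z_{ab}$, with $h=L\xi_{u,a}$. This polynomial does not contain the factor $\pi_u$, and its derivative is $\mu L\xi_{u,a}\sum_{v\ne u}\xi_{v,a}y_{v,b}$. We obtain $\nabla_X\mathbb E_zL=\mathbb E_z[LR]$, where
$$R=\mu^2\sum_a\sum_{u\ne v}\xi_{u,a}\xi_{v,a}B_{u,a}y_v,\qquad B_{u,a}=\mathcal D_u^*\operatorname{diag}\Big(\mathbb 1[b\ne a]\tfrac{1-z_{ab}^2}2\Big)_b .$$
Note that $\|B_{u,a}\|\le1$.

The gradient of the marginal log-likelihood with respect to $X$ is therefore $\mathbb E[R\mid g,H_t]$. Since $X$ is $\sigma$-Lipschitz in $g$, Lemma 4 and Jensen's inequality give
$$I(g;H_t)\le\tfrac12\sigma^2\,\mathbb E\|R\|_2^2 .\tag{16}$$

**Step 2: A martingale expansion.** Condition on $g$, $z$ and $H_{u-1}$. Each outcome has probability $\pi_u/d$, which cancels the denominator of $\xi_{u,a}$. Hence $\xi_{u,a}$ has conditional mean zero and conditional second moment at most $4/d$. Also, only one coordinate of $\xi_u$ is nonzero, and it has magnitude at most $2$.

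Define
$$W_{u,a}=\sum_{v<u}\xi_{v,a}y_v,\qquad V_{u,a}=\sum_{v<u}\xi_{v,a}B_{v,a}.$$
Grouping each pair of shots by the later one gives
$$R=\mu^2\sum_{u\le t}\sum_a\xi_{u,a}\big(B_{u,a}W_{u,a}+V_{u,a}y_u\big).$$
This is a sum of martingale differences. Let $V_u$ be the linear map $y\mapsto(V_{u,a}y)_a$. Then
$$\mathbb E\|R\|_2^2\le\frac{8\mu^4}d\sum_{u\le t}\mathbb E\Big[\sum_a\|W_{u,a}\|^2+\|V_u\|^2\|y_u\|^2\Big].\tag{17}$$
Each $W_{u,a}$ is also a martingale in $u$, so
$$\mathbb E\sum_a\|W_{u,a}\|^2=\sum_{v<u}\mathbb E\big[\|\xi_v\|^2\|y_v\|^2\big]\le8\Sigma_t .\tag{18}$$

**Step 3: The operator norm of $V_u$.** The vector $y_u$ is chosen adaptively, so we need a bound that holds in all directions. Fix a unit vector $y$ and put $\Phi_u=\|V_uy\|^2$. Then
$$\Phi_{u+1}-\Phi_u\le2\sum_a\xi_{u,a}\langle V_{u,a}y,B_{u,a}y\rangle+4 .$$
The first term on the right is a martingale difference. Its magnitude is at most $4\sqrt{\Phi_u}$, and its conditional variance is at most $16\Phi_u/d$.

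Let $\lambda\ge8$, and stop when $\Phi_u$ first reaches $\lambda N$. If this happens within $N$ shots, the martingale has reached $h=\lambda N/2$. Up to that time its increments are at most $b=4\sqrt{\lambda N}$, and its total conditional variance is at most $v=16\lambda N^2/d$. Freedman's inequality [24] bounds the probability of this event by
$$\exp\left(-\frac{h^2}{2(v+bh/3)}\right)\le\exp\left(-\frac{d\sqrt\lambda}{136}\right),$$
where we used $N\ge d^2$. A union bound over a $1/2$-net of the unit sphere of $\mathbb R^{d/2}$ gives
$$\Pr\big(\|V_u\|^2\ge4\lambda N\big)\le5^{d/2}e^{-d\sqrt\lambda/136}.$$

Integrating this tail, $\mathbb E(\|V_u\|^2-CN)_+\le CNe^{-d}$ for a large absolute constant $C$. Moreover, $\|y_u\|^2\le2\|X\|_2^2\le2C_0^2\sigma^2d^2$ always. Therefore
$$\mathbb E\big[\|V_u\|^2\|y_u\|^2\big]\le CN(\mathcal E_u+\sigma^2).\tag{19}$$
Substituting (18) and (19) into (17), and then using (16), proves the lemma. ∎

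To finish, combine Lemmas 7 and 8:
$$\Sigma_{t+1}\le\Big(1+\frac{C\sigma^4\mu^4N}d\Big)\Sigma_t+5\sigma^2d,\qquad\Sigma_0=0 .$$
Since $\sigma^2\mu^2N=24200\,T_0/d$, iteration gives
$$\Sigma_N\le5\sigma^2dN\exp\big(CT_0^2/d^3\big).$$
Comparing with (15), we find
$$T_0\exp\big(CT_0^2/d^3\big)\ge cd^2 .$$
Suppose $T_0\le c_1\sqrt n\,d^{3/2}$ with $Cc_1^2\le(\ln2)/4$. Then the left side is at most $c_1\sqrt n\,d^{7/4}$, a contradiction for large $d$. Hence $T_0\ge c_1\sqrt n\,d^{3/2}$. ∎
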